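\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\secref}[1]{Sect.~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}

\newcommand{\ssec}{\subsection}
\newcommand{\on}{\operatorname}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BG}{{\mathbb G}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}

\title[Right translations on the Schwartz space]{Right translations on the
Schwartz space of a group over a 2-dimensional local field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $G$ be a smooth linear algebraic group over a non-archimedean local field
$\bK$. Gaitsgory and Kazhdan proved that right translations act on the Schwartz
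space of $G(\bK((t)))$ through a central extension determined by the adjoint
representation.

We give a short elementary proof. At a deep congruence level, each translation
operator is an integral over a finite-dimensional vector space. The group law
follows from Fubini's theorem, and smoothness follows by rewriting the integral
as an average over one fixed compact group.
\end{abstract}

\maketitle

\section*{Introduction}

\ssec{}

Fix a non-archimedean local field $\bK$ and a smooth linear algebraic group $G$
over it, and put $\bF=\bK((t))$. In \cite{GK}, Gaitsgory and Kazhdan defined
smooth representations of $G(\bF)$, and of its central extensions, on pro-vector
spaces. The role of the left regular representation is played by a Schwartz
space $M_c(\BG)$. Their main theorem \cite[Theorem 5.10]{GK} provides a commuting
action by right translations, in which the central extension is shifted by the
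determinant extension of the adjoint representation.

This theorem parallels one of Arkhipov and Gaitsgory on chiral differential
operators \cite{AG}. The theory is developed further in \cite{GK2},
\cite[Appendix E]{Po} and \cite{BK}. The original proof is the only one that we
know of.

\ssec{}

That proof has two stages. In the first, a single element $g$ is made to act by
integration over a homogeneous space $G^i/gG^jg^{-1}$ of a congruence subgroup,
and invariant measures on this space are compared with relative determinants.
In the second, smoothness in $g$ is obtained by doing the construction again in
algebraic families, on the pattern of a separate theorem about affine space
\cite[Theorem 5.5]{GK}. One divides by a family of subgroup schemes, descends
the resulting morphism to a base of finite type, observes that it is smooth,
and integrates along its fibers.

We obtain the same operators without these constructions. Algebraic geometry is
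needed only to define the objects in the statement.

\ssec{}

\secref{prelim} contains the two observations that make this possible. The
first is that a map of pro-objects need only be given for large $i$, and then
$j$ can be chosen so that $gG^jg^{-1}$ lies between $G^{2i}$ and $G^i$. In this
range the group law is addition. The homogeneous space is then the vector space
whose determinant defines the central extension, so there is nothing to compare.

The second concerns the motion of this space with $g$. It is a quotient of the
fixed space $G^i/G^{2i}$, and an integral over it equals an average over a large
compact subgroup of $G^i/G^{2i}$, times the norm of an exterior form. Both
factors are visibly locally constant. This replaces the second stage above.

In \secref{Schwartz} we recall the definitions, state the theorem and prove it,
checking all the axioms of an action. The group $G$ need not be connected,
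reductive or unimodular, and the characteristic of $\bK$ and the level are
arbitrary. The words ``Baer sum'' in the original statement need care. We state
the theorem for the group on which the proof in \cite{GK} takes place, and show
in \secref{Baer} why the literal reading cannot be used.

\ssec{Attribution}

The theorem, and the description of the action as translation followed by
integration, belong to Gaitsgory and Kazhdan. The calculus of relative
determinants is that of \cite{ADK}, and its use for measures is due to Kapranov
\cite{Kap}. The linearity of $G^i/G^{2i}$ is classical; a related property of
deep congruence subgroups is used in \cite{MZ} for a different kind of measure.
Averaging over a large compact subgroup is the device behind Jacquet's lemma
\cite[2.33]{BZ}. Our contribution is to combine the last two into a proof of
the theorem.

\section{Preliminaries} \label{prelim}

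\ssec{}

Let $\CO\subset\bK$ be the ring of integers, $q$ the order of the residue field,
and $|z|=q^{-\on{val}(z)}$. A volume form $\omega$ on a $d$-dimensional
$\bK$-vector space $W$ defines a Haar measure $|\omega|$. It gives the
$\CO$-span of a basis $w_1,\dots,w_d$ the volume $|\omega(w_1,\dots,w_d)|$.

Let $p:V\to W$ be a linear surjection, with $\dim V<\infty$. Let $B\subset V$ be
the $\CO$-span of a basis, and $db$ the Haar measure of mass $1$ on $B$. For an
exterior form $\eta$ on $V$, let $\|\eta\|_B$ be the largest absolute value of
its coordinates in this basis.

\begin{lem} \label{average}
Suppose that $\phi:W\to\BC$ vanishes outside $p(B)$, and that $\phi\circ p$ is
locally constant on $B$. Then $\phi$ is locally constant with compact support,
and
$$\int_W\phi\,|\omega|=\|p^*\omega\|_B\cdot\int_B\phi(p(b))\,db.$$
\end{lem}

\begin{proof}
The map $p$ is open and carries $db$ to the Haar measure of mass $1$ on the
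compact open subgroup $p(B)$. Among the images of the basis vectors, choose $d$
on which $|\omega|$ is largest. By Cramer's rule they span $p(B)$ over $\CO$,
so $p(B)$ has volume $\|p^*\omega\|_B$.
\end{proof}

\ssec{} \label{loops}

We use one letter for a scheme and for its space of $\bK$-points. For an affine
scheme, this space has the weakest topology in which regular functions are
continuous.

Let $\fg$ be the Lie algebra of $G$. Put $G^0=G[[t]]$, let $G^i\subset G^0$ be
the kernel of reduction modulo $t^i$, and put $\fg^i=t^i\fg[[t]]$. Since $G$ is
smooth, $G^i$ for $i\geq1$ is the limit of a tower of extensions by vector
groups. Hence every $G^i$-torsor over an affine scheme is trivial.

Choose a closed embedding $G\subset GL_N$, and write ${}^ga=gag^{-1}$. The
ind-scheme $G((t))$ is the union of the closed affine subschemes
$$X_m=\{g\mid g,\,g^{-1}\in t^{-m}\on{Mat}_N[[t]]\},\qquad m\geq0.$$
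We have $X_0=G^0$, $X_m^{-1}=X_m$ and $X_kX_m\subset X_{k+m}$. Conjugation by an
element of $X_m$ changes the $t$-adic order of a matrix by at most $2m$.

For $i\geq1$ the ideal $(t^i)/(t^{2i})$ has square zero, so there is a canonical
surjective homomorphism
$$\ell_i:G^i\to\fg^i/\fg^{2i},\qquad u\mapsto u-1\bmod t^{2i},$$
with kernel $G^{2i}$. Being a trivial torsor, it has a continuous section.

Call a pair $(i,j)$ {\it $m$-good} if
$$i\geq1\quad\text{and}\quad i+2m\leq j\leq 2i-2m.$$

\begin{lem} \label{linear}
Let $g\in X_m$, and let $(i,j)$ be $m$-good. Then
$$G^{2i}\subset{}^gG^j\subset G^i,\qquad
\fg^{2i}\subset{}^g\fg^j\subset\fg^i,\qquad
\ell_i({}^gu)={}^g\ell_j(u)\ \text{ for }u\in G^j.$$
Consequently, $\ell_i$ identifies $G^i/{}^gG^j$ with the vector space
$\fg^i/{}^g\fg^j$.
\end{lem}

\begin{proof}
The inclusions follow from $j-2m\geq i$ and $2i-2m\geq j$. The formula is the
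identity ${}^gu-1={}^g(u-1)$. Its right side is well defined modulo $t^{2i}$
because $2j-2m\geq2i$.
\end{proof}

\ssec{The determinant extension} \label{det}

For $\bK[[t]]$-lattices $L,L'\subset\fg((t))$, put
$$(L:L')=\det(L/L_1)^*\otimes\det(L'/L_1),$$
where $L_1$ is any lattice contained in both. When $L'\subset L$, this is the
line of top-degree forms on $L/L'$. There is an associative product
$(L:L')\otimes(L':L'')\simeq(L:L'')$, compatible with conjugation. For nested
lattices it multiplies a form on a quotient by a form on the subspace, as in
Fubini's theorem. Signs will not matter, since forms enter only through their
absolute values.

The extension $\wh G_0$ of $G((t))$ by $G_m$, induced from the Tate extension
by the adjoint action, consists of the pairs $\gamma=(g,\omega)$ with
$0\neq\omega\in(\fg^0:{}^g\fg^0)$. The product is
$$(g,\omega)(g',\omega')=(gg',\,\omega\cdot{}^g\omega').$$
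The group $G_m$ rescales $\omega$, and $\omega=1$ gives a splitting over $G^0$.

Fix a volume form on $\fg$. It induces a volume form $\lambda_i$ on
$\fg^0/\fg^i=\bigoplus_{0\leq a<i}t^a\fg$. Set
$$\omega^{ij}_\gamma=\lambda_i^{-1}\cdot\omega\cdot{}^g\lambda_j
\in(\fg^i:{}^g\fg^j).$$
Cancelling ${}^g\lambda_j$, we get
\begin{equation} \label{cocycle}
\omega^{ij}_\gamma\cdot{}^g\omega^{jn}_{\gamma'}=\omega^{in}_{\gamma\gamma'}.
\end{equation}

We also recall the scheme structure of $\wh G_0$ over $X_m$. For an $m$-good
pair, the spaces $\fg^i/{}^g\fg^j$ form a quotient bundle of the constant bundle
$\fg^i/\fg^{2i}$; let $p_g$ be the projection. The map
$\gamma\mapsto\omega^{ij}_\gamma$ identifies the part of $\wh G_0$ over $X_m$
with the scheme of volume forms on the fibers. In particular,
$p_g^*\omega^{ij}_\gamma$ is a non-zero exterior form on $\fg^i/\fg^{2i}$ whose
coordinates are regular functions of $\gamma$.

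\section{The Schwartz space and its right action} \label{Schwartz}

\ssec{} \label{setup}

Let $\wh G$ be a central extension of the group ind-scheme $G((t))$ by $G_m$,
with a splitting over $G^0$. Let $c:\bK^*\to\BC^*$ be a smooth character, and
let $c_0(z)=q^{\on{val}(z)}=|z|^{-1}$. Put
$$\wh G{}'=\wh G\underset{G((t))}\times\wh G_0,\qquad
c'(z,z_0)=\bigl(c(z)\,c_0(z_0)\bigr)^{-1}.$$
Thus $c'$ is a character of the central subgroup $\bK^*\times\bK^*$ of
$\wh G{}'$. For $\gamma\in\wh G{}'$, we denote its images in $\wh G$ and
$G((t))$ by $\hat g$ and $g$, and define $\omega^{ij}_\gamma$ through its image
in $\wh G_0$. Let $\wh X_m\subset\wh G$ and $\wh X'_m\subset\wh G{}'$ be the
preimages of $X_m$.

The splittings make $G^0$ a subgroup of $\wh G$ and of $\wh G{}'$. In
\lemref{linear} it does not matter whether ${}^gu$ is computed in $G((t))$ or in
$\wh G$. Indeed, the ratio of the two results is an algebraic character of the
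pro-unipotent group $G^j$, and so is trivial.

The definitions below rest on the standard fact that $G((t))$ is a $G^0$-torsor
over the affine Grassmannian, a separated ind-scheme of ind-finite type
\cite[Sects.~1.2--1.3]{Zhu}. Thus $\wh X_m/G^j$ is a separated scheme of finite
type, and $\wh X_m$ is the projective limit of these. For $j\geq1$ the
projection has Zariski-local sections, by \secref{loops}. So it is onto on
$\bK$-points, and each compact subset of the locally compact space
$\wh X_m/G^j$ lifts to a compact subset of $\wh X_m$. It follows that local
constancy of a right $G^j$-invariant map on $\wh X_m$ can be tested on compact
subsets. The same holds for $\wh X'_m$.

\ssec{}

For $k\geq0$ and $i\geq1$, let $M_{k,i}$ be the space of locally constant
functions $f:\wh X_k\to\BC$ that satisfy
\begin{equation} \label{equivariance}
f(xuz)=c(z)^{-1}f(x),\qquad u\in G^i,\ z\in\bK^*,
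\end{equation}
and vanish outside $CG^i\bK^*$ for some compact $C\subset\wh X_k$. These spaces
form a projective system. The map $M_{k+1,i}\to M_{k,i}$ is restriction, and
$M_{k,i+1}\to M_{k,i}$ is integration of $f(xu)$ over
$u\in G^i/G^{i+1}\simeq\fg$. The Schwartz space $M_c(\BG)$ is the pro-vector
space given by this system.

This is the definition of \cite[Sect.~5.6]{GK}, except that there $M_{k,i}$ is
tensored with the line of left Haar measures on $G^0/G^i$. We have trivialized
that line by $|\lambda_i|$.

The left action of $\wh G$ is $(y\cdot f)(x)=f(y^{-1}x)$. The natural action of
$h\in G^0$ on the right is given on $M_{k,i}$ by
\begin{equation} \label{arcs}
f(x)\mapsto|\det(\on{Ad}_h,\fg^0/\fg^i)|^{-1}\,f(xh),
\end{equation}
where the scalar is the effect of right translation on the line of measures.

\ssec{} \label{action}

Let $\wh\BG$ and $\wh\BG{}'$ be the ind-pro-objects formed by the spaces
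$\wh X_m/G^j$ and $\wh X'_m/G^j$. We spell out the notion of an action from
\cite[Sects.~1.9 and 2.2]{GK}. An action of $\wh\BG{}'$ on $M_c(\BG)$ assigns to
each $m$, and each sufficiently large $(k,i)$, an index $(k',j)$ and a family of
linear maps $R_\gamma:M_{k',j}\to M_{k,i}$, $\gamma\in\wh X'_m$. The conditions
are as follows.

\begin{itemize}
\item[(a)] Each family factors through $\wh X'_m/G^n$ for some $n$, and
$\gamma\mapsto R_\gamma f$ is locally constant for every $f$.
\item[(b)] The families are compatible with the transition maps and with
increasing $m$.
\item[(c)] $R_1=\on{id}$ and $R_\gamma R_{\gamma'}=R_{\gamma\gamma'}$.
\end{itemize}

An equality of families is required to hold after precomposing with transition
maps. These may depend on the target and on the sets $\wh X'_m$ involved, but
not on the individual group elements. Commutation of two actions is understood
in the same way. This uniformity is a real condition; see the correction in the
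introduction to \cite{GK2}.

\begin{thm}[Gaitsgory--Kazhdan] \label{main}
The pro-vector space $M_c(\BG)$ carries a canonical action of $\wh\BG{}'$ with
central character $c'$. It restricts to \eqref{arcs} on $G[[t]]$, and it
commutes with the left action of $\wh\BG$.
\end{thm}

\ssec{Proof of \thmref{main}}

Let $\gamma\in\wh X'_m$, and let $(i,j)$ be $m$-good. For $f\in M_{k+m,j}$ and
$x\in\wh X_k$, set
\begin{equation} \label{R}
(R^{ij}_\gamma f)(x)=\int_{u\in G^i/{}^gG^j}f(xu\hat g)\,|\omega^{ij}_\gamma|.
\end{equation}
The integrand is right ${}^gG^j$-invariant in $u$. By \lemref{linear}, the
domain is the vector space $\fg^i/{}^g\fg^j$, on which $\omega^{ij}_\gamma$ is a
volume form.

\medskip

\noindent{\it Step 1. The integral converges, $R^{ij}_\gamma f$ lies in
$M_{k,i}$, and $\gamma\mapsto R^{ij}_\gamma f$ is locally constant on every
compact $D\subset\wh X'_m$.}

Let $f$ vanish outside $CG^j\bK^*$, with $C$ compact. Let $E\subset\wh X_k$ be
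any compact set containing the compact set
$\wh X_k\cap\{y\hat g^{-1}\mid y\in C,\ \gamma\in D\}$, and let $\ol E$ be its
image in $X_k$. Choose a basis of $\fg^i/\fg^{2i}$ whose $\CO$-span $B$ contains
the compact set $\ell_i(G^i\cap\ol E{}^{-1}\ol E)$.

Suppose that $\gamma\in D$ and $f(xu\hat g)\neq0$. Then the coset
$xu\cdot{}^gG^j\bK^*$ contains $y\hat g^{-1}$ for some $y\in C$. This coset lies
in $\wh X_k$, so it meets $E$. Hence $x\in EG^i\bK^*$. If moreover $x\in E$,
then $u\cdot{}^gG^j$ meets $G^i\cap\ol E{}^{-1}\ol E$, so the class of $u$ lies
in $p_g(B)$.

Let $e$ be a continuous section of $\ell_i$. \lemref{average} now gives, for all
$\gamma\in D$ and $x\in E$,
\begin{equation} \label{key}
(R^{ij}_\gamma f)(x)=\|p_g^*\omega^{ij}_\gamma\|_B\cdot
\int_Bf(x\,e(b)\,\hat g)\,db.
\end{equation}
The first factor is continuous in $\gamma$ by \secref{det}, and takes values in
the discrete set $q^{\mathbb Z}$. The second is the average of a locally
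constant function on the compact space $D\times E\times B$. So \eqref{key} is
locally constant on $D\times E$. As $E$ is compact, the map
$\gamma\mapsto(R^{ij}_\gamma f)|_E$ is locally constant on $D$.

We have seen that $R^{ij}_\gamma f$ vanishes outside $EG^i\bK^*$. By invariance
of Haar measure, the integral converges on all of $EG^i\bK^*$ and satisfies
\eqref{equivariance}. Thus $R^{ij}_\gamma f$ is determined by its restriction to
$E$. It is locally constant in $x$, because $E$ may be taken arbitrarily large.
This completes Step 1.

\medskip

\noindent{\it Step 2. Let $\gamma\in\wh X'_m$ and $\gamma'\in\wh X'_{m'}$.
Suppose that $(i,j)$ is $m$-good, $(j,n)$ is $m'$-good, and $(i,n)$ is
$(m+m')$-good. Then}
\begin{equation} \label{product}
R^{ij}_\gamma R^{jn}_{\gamma'}=R^{in}_{\gamma\gamma'}:\
M_{k+m+m',n}\to M_{k,i}.
\end{equation}

The left side sends $f$ to the function
$$x\mapsto\int_{u\in G^i/{}^gG^j}\left(\int_{v\in G^j/{}^{g'}G^n}
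f(x\cdot u\,{}^gv\cdot\hat g\hat g')\,|\omega^{jn}_{\gamma'}|\right)
|\omega^{ij}_\gamma|.$$
By \lemref{linear}, $\ell_i(u\,{}^gv)=\ell_i(u)+{}^g\ell_j(v)$. So
\eqref{product} is Fubini's theorem for the exact sequence of vector spaces
$$0\to\fg^j/{}^{g'}\fg^n\overset{\on{Ad}_g}\longrightarrow
\fg^i/{}^{gg'}\fg^n\to\fg^i/{}^g\fg^j\to0.$$
The three measures match by \eqref{cocycle}.

\medskip

\noindent{\it Step 3. The families $R_\gamma=R^{i,i+2m}_\gamma$, for
$\gamma\in\wh X'_m$ and $i>4m$, form the required action.}

For $h\in G^0$ we have $\omega^{ii}_h=\det(\on{Ad}_h,\fg^0/\fg^i)^{-1}$, so
$R^{ii}_h$ is the operator \eqref{arcs}. In particular, $R^{jj}_h=\on{id}$ for
$h\in G^j$. By \eqref{product}, $R^{ij}_\gamma$ therefore depends only on
$\gamma G^j$. Together with Step 1, this proves (a).

By definition, $R^{i,i+1}_1$ is the transition map. By \eqref{product}, so is
$R^{ij}_1$ for $i\leq j\leq2i$. Formula \eqref{R} commutes with restriction in
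$k$ and does not involve $m$. Taking $\gamma'=1$ in \eqref{product} shows that
increasing $j$ within the good range only precomposes $R^{ij}_\gamma$ with a
transition map. This gives compatibility in $m$. Taking $\gamma=1$ then gives
compatibility in $i$, which proves (b). Condition (c) is $R^{ii}_1=\on{id}$
together with \eqref{product} for $j=i+2m$, $n=j+2m'$ and $i>4(m+m')$. All the
indices used are independent of the individual group elements.

The central element $(z,z_0)$ multiplies the integrand of \eqref{R} by
$c(z)^{-1}$ and the measure by $|z_0|$, so it acts by $c'(z,z_0)$. For
$y\in\wh X_r$, the two composites of $R^{ij}_\gamma$ with left translation by
$y$ are the same map $M_{k+m+r,j}\to M_{k,i}$: both have the integrand
$f(y^{-1}xu\hat g)$.

Finally, the action is canonical. The embedding $G\subset GL_N$ affects only the
exhaustion $X_m$, and any two such exhaustions are cofinal. The volume form on
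$\fg$ cancels, since the factors $\lambda_i^{-1}$ and $\lambda_j$ in
$\omega^{ij}_\gamma$ undo the trivializations of the lines of measures. \qed

\ssec{The Baer sum} \label{Baer}

In the statement in \cite{GK}, $\wh G{}'$ is called the Baer sum of $\wh G$ and
$\wh G_0$, with the character $(cc_0)^{-1}$. The action map in their proof is
constructed on the fiber product, as here. The two descriptions agree if the sum
is formed after pushing out along $c$ and $c_0$ to extensions by $\BC^*$, the
kind of extension used in \cite[Appendix E]{Po}. Indeed, an action of that sum
in which $a\in\BC^*$ acts by $a^{-1}$ is the same as an action of the fiber
product with character $c'$.

For trivial $\wh G$, \thmref{main} gives the action of $\wh G_0$ announced in
the introduction to \cite{GK}. For $\wh G=\wh G_0$, restriction to the diagonal
gives an action of $\wh G_0$ with character $(cc_0)^{-1}$. If $G_m$ is made to
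rescale polyvectors instead of volume forms, $c_0$ is replaced by its inverse
throughout.

The assertion would be false for the Baer sum of the two extensions by $G_m$.
Take $G=G_m$ and $c=1$, and let $\wh G$ be the Tate extension of $GL_1((t))$.
Then $\wh G_0$ is trivial, so that sum is $\wh G$, with central character
$|\cdot|$. An element $a\in\bK^*\subset G[[t]]$ acts on the right as $a^{-1}$
acts on the left. It would therefore commute with the right action of a lift of
$t$. But the commutator of these two elements of $\wh G$ is $a^{\pm1}\in G_m$,
which would act on the non-zero object $M_c(\BG)$ by $|a|^{\pm1}$.

\begin{thebibliography}{ADK}

\bibitem[ADK]{ADK} E.~Arbarello, C.~De Concini, V.~Kac,
{\it The infinite wedge representation and the reciprocity law for algebraic
curves}, Proc. Sympos. Pure Math. {\bf 49}, Part 1 (1989), 171--190.

\bibitem[AG]{AG} S.~Arkhipov, D.~Gaitsgory,
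{\it Differential operators on the loop group via chiral algebras},
Int. Math. Res. Not. (2002), no.~4, 165--210.

\bibitem[BZ]{BZ} J.~Bernstein, A.~Zelevinsky,
{\it Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local
field}, Russian Math. Surveys {\bf 31} (1976), no.~3, 1--68.

\bibitem[BK]{BK} A.~Braverman, D.~Kazhdan,
{\it An analogue of irreducible cuspidal representations for the group $PGL(2)$
over a two-dimensional local field}, arXiv:2604.11735.

\bibitem[GK]{GK} D.~Gaitsgory, D.~Kazhdan,
{\it Representations of algebraic groups over a 2-dimensional local field},
Geom. Funct. Anal. {\bf 14} (2004), 535--574; arXiv:math/0302174.

\bibitem[GK2]{GK2} D.~Gaitsgory, D.~Kazhdan,
{\it Algebraic groups over a 2-dimensional local field: some further
constructions}, arXiv:math/0406282.

\bibitem[Kap]{Kap} M.~Kapranov,
{\it Semiinfinite symmetric powers}, arXiv:math/0107089.

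\bibitem[MZ]{MZ} X.~Ma, J.~Zhu,
{\it Invariant measures on smooth algebraic groups over higher local fields},
arXiv:2610.11468.

\bibitem[Po]{Po} L.~Positselski,
{\it Homological algebra of semimodules and semicontramodules},
Birkh\"auser, 2010; arXiv:0708.3398.

\bibitem[Zhu]{Zhu} X.~Zhu,
{\it An introduction to affine Grassmannians and the geometric Satake
equivalence}, IAS/Park City Math. Ser. {\bf 24} (2017), 59--154.

\end{thebibliography}

\end{document}
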